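\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\kh}{\mathrm{Kh}}
\newcommand{\tkh}{\mathrm{Kh}^{\mathrm{tw}}}
\newcommand{\sh}[1]{\langle #1\rangle}

\title[Odd Khovanov homology via checkerboard colourings]{Odd Khovanov homology for tangles\\ via checkerboard colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Naisse and Putyra that covering Khovanov homology extends to tangles.
We tensor the covering TQFT with a graded line built from the checkerboard colouring, after which saddles commute according to their colours alone.
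This yields associative arc algebras and ordinary bimodules, and the original quasi-associative statements follow by removing the line.
\end{abstract}

\maketitle

\section{Introduction}

Khovanov's categorification of the Jones polynomial~\cite{Kh00} can be computed by cutting a link into tangles. In~\cite{Kh02}, a tangle with an even number of endpoints on each side gets a complex of bimodules over \emph{arc algebras}. Its homotopy type is an isotopy invariant, and stacking tangles corresponds to tensoring complexes.

The odd Khovanov homology of Ozsv\'ath, Rasmussen and Szab\'o~\cite{ORS} is a second categorification of the same polynomial. Putyra~\cite{Put} united the two in a \emph{covering} theory over
\[
R:=\bZ[X,Y,Z^{\pm1}]/(X^2=Y^2=1),
\]
which is even at $(X,Y,Z)=(1,1,1)$ and odd at $(1,-1,1)$. Here two distant saddles commute only up to a scalar. This scalar depends on whether the saddles merge or split circles, which cannot be seen from inside a tangle. As a result, the covering arc algebras $H^n$ fail to be associative. Naisse and Vaz~\cite{NV} showed this in the odd case, and also proved that the odd algebra admits an associative twist.

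Naisse and Putyra~\cite{NP} proved that the covering theory nevertheless extends to tangles. They attach to a tangle diagram $T$ a complex $\kh(T)$ of \emph{quasi-associative} bimodules over the algebras $H^n$. Their main theorem says that it satisfies a gluing formula, is an isotopy invariant, and computes covering homology when $T$ is a link. The proof develops a theory of modules graded by a category with a $3$-cocycle, with several layers of coherence data for grading shifts, and takes the Reidemeister equivalences from~\cite{Put}. Spyropoulos~\cite{Spy} extended this framework to planar compositions. Schelstraete and Vaz~\cite{SV} constructed another extension to tangles from graded $\mathfrak{gl}_2$-foams. It relies on a basis theorem proved by rewriting theory~\cite{Sch}.

\smallskip

The present paper proves the theorem of Naisse and Putyra by cancelling the non-local scalars at the start. Colour the complement of a collection of circles black and white. Every saddle either cuts one region in two or fuses two regions, so it acts invertibly on a determinant line $L$ of the set of regions. On the tensor product of $L$ with the covering TQFT, saddles in white regions commute with each other up to the factor $XY$, and saddles in black regions commute with all others. The colour of a saddle is visible inside a tangle, so the usual arguments of the even theory apply, with Koszul signs.

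\subsection*{Main results and structure of the paper}

In Section~\ref{sec:saddles} we define $L$ and prove this commutation rule (Lemma~\ref{lem:key}), which takes three cases. In Section~\ref{sec:arc} we obtain associative unital algebras $K^n$ over $R$ and bimodules for flat tangles. In Section~\ref{sec:tangle} we build a complex of such bimodules, and prove gluing, invariance and agreement with covering homology (Theorem~\ref{thm:tw}).

In Section~\ref{sec:quasi} we show that tensoring with $L$ turns the bimodules, tensor products, shifts and complexes of~\cite{NP} into ours. This gives their theorem for their own complex, with all three parameters (Theorem~\ref{thm:main}). We use only definitions from~\cite{NP}, and we do not assume the invariance of covering homology for links. The categorical action in~\cite[\S7]{NP} is a separate result, which we do not treat.

Several ideas are borrowed. The closest is the principle of~\cite{SV} that there should be two local kinds of saddles, one even and one odd. Black and white saddles play the role of their zips and unzips; for two-colourings and $\mathfrak{gl}_2$-foams in the even theory, see~\cite{BHPW}. Determinant lines account for the signs of odd Khovanov homology in the gauge-theoretic work of Scaduto~\cite{Sca} and Daemi~\cite{Dae}. The reduction of the three parameters to $XY$ is known for links~\cite{LP}. The proof of Proposition~\ref{prop:flat} follows~\cite{Kh02}, and the treatment of Reidemeister moves follows Bar-Natan~\cite{BN05,BN07}. Our contribution is the explicit line $L$ and its use in place of the coherence theory.

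\section{Saddles and regions}\label{sec:saddles}

We recall the covering TQFT from~\cite{Put}, with the conventions of~\cite{NP}, and then twist it.

\subsection{Graded modules}

Modules over $R$ are $\bZ^2$-graded, and $|x|$ is the degree of a homogeneous element or map. Put
\[
\lambda\bigl((a',b'),(a,b)\bigr):=X^{a'a}Y^{b'b}Z^{a'b-b'a}.
\]
This is multiplicative in each variable, and $\lambda(p,p')\lambda(p',p)=1$. We use the Koszul rule
\[
(f\otimes g)(x\otimes y):=\lambda(|g|,|x|)\,f(x)\otimes g(y),
\]
so that $(f\otimes g)(f'\otimes g')=\lambda(|g|,|f'|)\,ff'\otimes gg'$. Tensor factors are always reordered by the symmetry $\tau(x\otimes y):=\lambda(|x|,|y|)\,y\otimes x$. In particular, tensor products over unordered finite sets make sense.

\subsection{The covering TQFT}

Let $A:=Rv_+\oplus Rv_-$, with $|v_+|=(1,0)$ and $|v_-|=(0,-1)$. Define maps $m$ of degree $(-1,0)$ and $\Delta$ of degree $(0,-1)$ by
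\begin{gather*}
m(v_+\otimes v_\pm)=v_\pm,\qquad m(v_-\otimes v_+)=XZv_-,\qquad m(v_-\otimes v_-)=0,\\
\Delta(v_+)=v_-\otimes v_++YZ\,v_+\otimes v_-,\qquad \Delta(v_-)=v_-\otimes v_-.
\end{gather*}
Evaluation on basis vectors gives
\begin{equation}\label{eq:frob}
\begin{gathered}
m\tau=Xm,\qquad \tau\Delta=Y\Delta,\qquad (m\otimes1)(1\otimes\Delta)=Z\Delta m,\qquad XYm\Delta=m\Delta,\\
m(m\otimes1)=Xm(1\otimes m),\qquad (\Delta\otimes1)\Delta=Y(1\otimes\Delta)\Delta.
\end{gathered}
\end{equation}

A \emph{closed diagram} $S$ is a finite union of disjoint circles in the plane, and $\cF(S)$ is the tensor product of one copy of $A$ for each circle. An \emph{arrow} $\gamma$ is an oriented embedded arc meeting $S$ exactly in its endpoints. Surgery along $\gamma$ either merges two circles or splits one. For a merge we put $\cF_\gamma:=m\otimes1$, where the first input of $m$ is the circle at the head of $\gamma$. For a split we put $\cF_\gamma:=\Delta\otimes1$, where the first output of $\Delta$ is the circle on the left of $\gamma$.

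Counting circles shows that a pair of disjoint arrows $\gamma,\gamma'$ is of one of three kinds. To each we attach the unit $\imath(\gamma,\gamma')$ of~\cite{Put}; see~\cite[Figure~1]{NP}.
\begin{itemize}
\item \emph{Generic pair.} Neither surgery changes the type, merge or split, of the other. Then $\imath:=\lambda(|\cF_\gamma|,|\cF_{\gamma'}|)$.
\item \emph{Double edge.} Both arrows connect the same two distinct circles. Then $\imath:=Y$ if their heads are on the same circle, and $\imath:=X$ otherwise.
\item \emph{Ladybug.} The four endpoints alternate on one circle, so the arrows are on opposite sides of it. Then $\imath:=1$ if the head of each arrow is on the left of the other arrow. Otherwise each head is on the right, and $\imath:=XY$.
\end{itemize}
In all cases \eqref{eq:frob} and the Koszul rule give $\cF_\gamma\cF_{\gamma'}=\imath(\gamma,\gamma')\cF_{\gamma'}\cF_\gamma$.

A \emph{movie} $W$ is a sequence of surgeries and isotopies, and $\cF_W$ is the composite map. Throughout, isotopies act by the bijections they induce on circles and on complementary regions, and we omit them from the notation. We write $VW$ for $W$ followed by $V$. Two movies $V,W$ starting at $S$ are \emph{distant} if they take place in disjoint parts of the plane. Their surgeries then form a rectangular grid of squares. With $\imath(V,W)$ the product of $\imath$ over these squares, we have
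\begin{equation}\label{eq:Fcomm}
\cF_{VW}=\imath(V,W)\,\cF_{WV}.
\end{equation}

\subsection{The line of regions}

A \emph{region} of $S$ is a component of its complement. Colour the regions black and white so that neighbours differ and the unbounded region is white. An arrow has the colour of the region containing it. Distant surgeries do not change this colour.

Let $E(S)$ be the $R$-algebra with a generator $e_r$ for each bounded region $r$, where
\[
|e_r|=\begin{cases}(0,1),& r\text{ black},\\ (-1,0),& r\text{ white},\end{cases}
\qquad e_r^2=0,\qquad e_re_{r'}=\lambda(|e_r|,|e_{r'}|)\,e_{r'}e_r.
\]
We put $e_r:=0$ for the unbounded region. Two generators of the same colour commute up to $\kappa$, where $\kappa:=Y$ for black and $\kappa:=X$ for white.

\begin{defn}
The line $L(S)\subset E(S)$ is the free module of rank one spanned by the product of all the generators.
\end{defn}

Suppose a merge turns $S^+$ into $S^-$, or equivalently a split turns $S^-$ into $S^+$. The regions of $S^-$ are those of $S^+$, except that two distinct regions $r_1,r_2$ of the same colour are fused. Thus $E(S^-)=E(S^+)/(e_{r_1}-e_{r_2})$. Since $(e_{r_1}+\kappa e_{r_2})(e_{r_1}-e_{r_2})=0$, we can define
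\[
\delta_{r_1,r_2}:L(S^-)\to L(S^+),\qquad e\mapsto(e_{r_1}+\kappa e_{r_2})\,\tilde e,
\]
using any lift $\tilde e$ of $e$. We have $\delta_{r_2,r_1}=\kappa\,\delta_{r_1,r_2}$. If $r_1$ is bounded and $\tilde e$ does not involve $e_{r_1}$, the image of $e$ is $e_{r_1}\tilde e$. Hence these maps are isomorphisms.

We attach an isomorphism of lines $\ell_\gamma$ to each arrow $\gamma$.
\begin{itemize}
\item A merge fuses the region $r_1$ beyond the head of $\gamma$ with the region $r_2$ beyond its tail. We put $\ell_\gamma:=\delta_{r_1,r_2}^{-1}$.
\item A split cuts the region containing $\gamma$ into a left part $r_1$ and a right part $r_2$. We put $\ell_\gamma:=\delta_{r_1,r_2}$ if $\gamma$ is white, and $\ell_\gamma:=XZ\,\delta_{r_1,r_2}$ if $\gamma$ is black.
\end{itemize}
We extend this to movies by $\ell_{VW}:=\lambda(|\cF_V|,|\ell_W|)\,\ell_V\ell_W$. For any maps $f$ and $g$ of degrees $|\cF_V|$ and $|\cF_W|$, the Koszul rule then reads
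\begin{equation}\label{eq:compose}
(\ell_V\otimes f)(\ell_W\otimes g)=\ell_{VW}\otimes fg.
\end{equation}

\subsection{The twisted TQFT}

\begin{defn}
We put $\cK(S):=L(S)\otimes\cF(S)$ and $s_W:=\ell_W\otimes\cF_W$.
\end{defn}

By \eqref{eq:compose} we have $s_{VW}=s_Vs_W$. The degree $|s_\gamma|=|\ell_\gamma|+|\cF_\gamma|$ depends only on the colour of $\gamma$:
\[
\begin{array}{c|cc|c}
&\text{merge}&\text{split}&|s_\gamma|\\ \hline
\text{black}&(1,0)+(-1,0)&(0,1)+(0,-1)&(0,0)\\
\text{white}&(0,-1)+(-1,0)&(-1,0)+(0,-1)&(-1,-1)
\end{array}
\]
So $\lambda(|s_\gamma|,|s_{\gamma'}|)$ is $XY$ when both arrows are white, and $1$ otherwise.

\begin{lem}\label{lem:key}
For distant movies $V$ and $W$ we have
\begin{align}
\imath(V,W)\,\ell_{VW}&=\lambda(|s_V|,|s_W|)\,\ell_{WV},\label{eq:key}\\
s_Vs_W&=\lambda(|s_V|,|s_W|)\,s_Ws_V.\label{eq:scomm}
\end{align}
\end{lem}

\begin{proof}
The second identity follows from the first and \eqref{eq:Fcomm}. By exchanging surgeries one pair at a time, it suffices to prove \eqref{eq:key} for two arrows $\gamma$ and $\gamma'$.

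\emph{Generic pair.} Let $S^+$ be the corner of the square with the most circles. The other corners arise from it by fusing the pair of regions next to $\gamma$, the pair next to $\gamma'$, or both. The two composites of maps $\delta$ from the opposite corner to $S^+$ multiply a lift by the same two elements of $E(S^+)$, in the two orders. So these maps commute up to $\lambda$ of their degrees. This property survives inverting two parallel edges, or multiplying both by $XZ$. Hence $\ell_\gamma\ell_{\gamma'}=\lambda(|\ell_\gamma|,|\ell_{\gamma'}|)\,\ell_{\gamma'}\ell_\gamma$, and
\[
\imath\,\ell_{\gamma\gamma'}
=\lambda(|\cF_\gamma|,|\cF_{\gamma'}|)\,\lambda(|\cF_\gamma|,|\ell_{\gamma'}|)\,\lambda(|\ell_\gamma|,|\ell_{\gamma'}|)\,\lambda(|\ell_\gamma|,|\cF_{\gamma'}|)\,\ell_{\gamma'\gamma}.
\]
The four factors multiply to $\lambda(|s_\gamma|,|s_{\gamma'}|)$.

\emph{Double edge.} Both arrows lie in the region $r$ between the two circles. In either order, we first fuse the regions beyond the circles and then cut $r$ into the same two parts. Only the ordering of the subscripts of $\delta$ can differ. If the heads are on the same circle, the fusions agree while left and right are exchanged. Then $\imath\,\ell_{\gamma\gamma'}=Y\kappa\,\ell_{\gamma'\gamma}$, with $\kappa$ given by the colour of $r$. Otherwise the cuts agree while head and tail are exchanged, and the factor is $X\kappa'$, with $\kappa'$ given by the other colour. Both factors are $XY$ for white $r$ and $1$ for black $r$.

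\emph{Ladybug.} Say $\gamma$ is black and $\gamma'$ is white. In either order, the first surgery cuts a region and the second fuses the two parts again. If the heads are on the left, the maps $\delta$ cancel, and
\[
\ell_{\gamma\gamma'}=\lambda\bigl((-1,0),(-1,0)\bigr)=X,
\qquad
\ell_{\gamma'\gamma}=XZ\,\lambda\bigl((-1,0),(0,1)\bigr)=X.
\]
This agrees with $\imath=1$. If the heads are on the right, these values are multiplied by $X$ and $Y$ respectively, which agrees with $\imath=XY$.
\end{proof}

We record three direct consequences of the definitions.

First, reversing $\gamma$ multiplies $\cF_\gamma$ by $X$ or $Y$ and $\ell_\gamma$ by $\kappa$. In total it multiplies $s_\gamma$ by $XY$ if $\gamma$ is white, and by $1$ if $\gamma$ is black.

Second, suppose a horizontal line separates $S'$ from $S$. Multiplication identifies $L(S')\otimes L(S)$ with $L(S'\sqcup S)$, so $\cK(S')\otimes\cK(S)=\cK(S'\sqcup S)$. A movie on one side of the line acts by $s_W\otimes1$ or $1\otimes s_W$, and likewise for $\ell_W$.

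Third, let $O$ bound a disc $o$ disjoint from $S$. Let $j_\pm:\cK(S)\to\cK(S\cup O)$ be the tensor product of the maps $e\mapsto e_oe$ and $x\mapsto v_\pm\otimes x$. These maps are injective, and $\cK(S\cup O)$ is the direct sum of their images $N_+$ and $N_-$. They have the following properties.
\begin{enumerate}
\item[(L1)] If $W$ avoids the disc, then $s_Wj_\pm=\lambda(|s_W|,|j_\pm|)\,j_\pm s_W$.
\item[(L2)] If $\gamma$ merges $O$ into another circle, then $s_\gamma j_+$ is a unit times the identity. The unit depends only on the colour and direction of $\gamma$: it is $\lambda(|m|,|e_o|)$ when the head is on $O$.
\item[(L3)] If $\gamma$ splits off the circle $O$, then the component $\cK(S)\to N_-$ of $s_\gamma$ is bijective.
\end{enumerate}

\section{Arc algebras and bimodules}\label{sec:arc}

We now apply the construction of~\cite{Kh02} to $\cK$.

\subsection{Flat tangles}

An $(m,n)$-tangle has $2n$ endpoints at the bottom and $2m$ at the top, and $T'T$ denotes $T'$ stacked on $T$. A tangle diagram is \emph{flat} if it has no crossings. Let $I_n$ be the identity $(n,n)$-tangle. Let $B^n$ be the set of crossingless matchings of $2n$ points, drawn as cups, and let $\bar b$ be the reflection of $b\in B^n$. For a flat $(m,n)$-tangle $t$ we put
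\[
\cK(t):=\bigoplus_{b\in B^m,\ a\in B^n}{}_b\cK(t)_a,\qquad {}_b\cK(t)_a:=\cK(\bar bta).
\]
The colour of a point is given by the parity of the number of strands to its left. Hence surgeries and maps $j_\pm$ inside $t$ have degrees that do not depend on $a$ and $b$.

Let $W_b$ be the movie from $b\bar b$ to $I_n$ that joins each cap to its mirror cup by an upward arrow, taking the right endpoints from right to left. It leads from $\bar ct'b\sqcup\bar bta$ to $\bar ct'ta$. For the same reason as above, $\omega_b:=|s_{W_b}|$ depends only on $b$.

\subsection{Products}

Consider any modules of the form $M=\bigoplus{}_bM_a$, indexed by matchings. For $x\in{}_bM_a$ put $\|x\|:=|x|+\omega_a$. A \emph{pairing} is a family of maps $\mu:{}_cM'_b\otimes{}_bM_a\to{}_cM''_a$ of degree $\omega_b$. Its \emph{product} is
\[
yx:=\lambda(\|y\|,\omega_b)\,\mu(y\otimes x),
\]
extended by zero when the middle matchings differ. Note that $\|yx\|=\|y\|+\|x\|$. In the next lemma, the same letter denotes several pairings, or several maps of one fixed degree.

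\begin{lem}\label{lem:signs}
Let $z$, $y$, $x$ range over components with indices $(d,c)$, $(c,b)$, $(b,a)$.
\begin{enumerate}
\item The identity $(zy)x=z(yx)$ holds if and only if $\mu(\mu\otimes1)=\lambda(\omega_b,\omega_c)\,\mu(1\otimes\mu)$.
\item If $\mu(f\otimes1)=\lambda(\omega_b,|f|)f\mu$, then $f(y)x=f(yx)$.
\item If $\mu(1\otimes f)=\lambda(\omega_b,|f|)f\mu$, then $yf(x)=\lambda(\|y\|,|f|)f(yx)$.
\end{enumerate}
\end{lem}

\begin{proof}
With $u:=\lambda(\|z\|,\omega_c)\lambda(\|y\|,\omega_b)$ we have
\begin{align*}
(zy)x&=u\,\lambda(|z|+\omega_c,\omega_b)\,\mu(\mu\otimes1)(z\otimes y\otimes x),\\
z(yx)&=u\,\lambda(|z|,\omega_b)\,\mu(1\otimes\mu)(z\otimes y\otimes x),\\
f(y)x&=\lambda(\|y\|,\omega_b)\,\lambda(|f|,\omega_b)\,\mu(f\otimes1)(y\otimes x),\\
yf(x)&=\lambda(\|y\|,\omega_b)\,\lambda(|y|,|f|)\,\mu(1\otimes f)(y\otimes x).
\end{align*}
The three claims follow.
\end{proof}

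The pairing $\mu=s_{W_b}$ gives products $\cK(t')\otimes\cK(t)\to\cK(t't)$.

\begin{prop}\label{prop:algebra}
These products are associative. They make $K^n:=\cK(I_n)$ a unital $R$-algebra, and $\cK(t)$ a unital $K^m$-$K^n$-bimodule.
\end{prop}

\begin{proof}
Associativity follows from Lemma~\ref{lem:signs}(1) and \eqref{eq:scomm}, since $W_b$ and $W_c$ are distant.

Let $\eta_a$ generate $L(\bar aa)\otimes v_+^{\otimes n}$. In a product with $\eta_a$, each surgery merges a new circle of $\bar aa$, labelled $v_+$, into the other diagram. The maps $m(v_+\otimes-)$ and $m(-\otimes v_+)$ are bijective. So $\eta_b$ on the left and $\eta_a$ on the right act bijectively on ${}_b\cK(t)_a$, and $\eta_a^2$ is a unit multiple of $\eta_a$. Rescale $\eta_a$ to an idempotent $1_a$. A bijective idempotent map is the identity, so $\sum_a1_a$ is the required unit.
\end{proof}

\subsection{Gradings and gluing}

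Bimodules over the algebras $K^n$ are graded by $\|\cdot\|$. They also carry a \emph{quantum grading}: $v_\pm$ has degree $\pm1$, the line $L$ has degree $0$, and we subtract $n$ on ${}_b\cK(t)_a$ when $a\in B^n$. Each $s_\gamma$ has quantum degree $-1$, so products preserve this grading.

For $p\in\bZ^2$, the \emph{shift} $M\sh p$ is obtained from $M$ by raising $\|\cdot\|$ by $p$ and multiplying the left action of $h$ by $\lambda(\|h\|,p)$. The right action, the quantum grading and morphisms are unchanged. There is a natural isomorphism
\begin{equation}\label{eq:shift}
M'\sh{p'}\otimes_{K^n}M\sh p\cong(M'\otimes_{K^n}M)\sh{p'+p},\qquad y\otimes x\mapsto\lambda(\|y\|,p)\,y\otimes x,
\end{equation}
where $\|y\|$ is taken in $M'$.

Let $f$ be a map $s_\gamma$ or $j_\pm$ supported inside $t'$ or inside $t$. By \eqref{eq:scomm} and (L1), Lemma~\ref{lem:signs} gives, respectively,
\begin{equation}\label{eq:local}
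f(y)x=f(yx),\qquad yf(x)=\lambda(\|y\|,|f|)\,f(yx).
\end{equation}
In particular, $f$ is a map of bimodules once its source is shifted by $|f|$.

\begin{prop}\label{prop:flat}
The product induces an isomorphism $\cK(t')\otimes_{K^n}\cK(t)\cong\cK(t't)$.
\end{prop}

\begin{proof}
It induces a map of bimodules by associativity. Bijectivity can be checked for one bottom matching $a$ at a time. Replacing $t$ by $ta$, we may assume that $t$ has no bottom endpoints.

If $t$ has a loop, choose an innermost one $O$. By \eqref{eq:shift} and \eqref{eq:local} for $j_\pm$, the map for $t$ is the direct sum of two shifted copies of the map for $t\setminus O$. So we may assume that $t$ is a matching $b$. Then $\cK(t)=K^n1_b$, and the map is the isomorphism $\cK(t')\otimes_{K^n}K^n1_b\to\cK(t')1_b$.
\end{proof}

\section{Tangle invariant}\label{sec:tangle}

\subsection{Tangle resolution}

Let $T$ be a tangle diagram with $k$ crossings, numbered from bottom to top. For $\xi\in\{0,1\}^k$ let $T_\xi$ be the corresponding resolution, and let $|\xi|:=\sum\xi_i$. As usual, the $0$-resolution of a positive crossing is the oriented one. If $\xi_i=0$, we write $\xi+i$ for the result of changing $\xi_i$ to $1$.

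At the $i$-th crossing choose an arrow $\gamma_i$ whose surgery turns the $0$-resolution into the $1$-resolution, and put $s_i:=s_{\gamma_i}$. Define
\[
\cK(T):=\bigoplus_\xi\cK(T_\xi)\sh{p_\xi},\qquad p_\xi:=\sum_{\xi_i=0}|s_i|.
\]
The summand $\xi$ lies in homological degree $|\xi|$, and its quantum degree is raised by $|\xi|$. Each $s_i$ is then a map of bimodules preserving both internal gradings. On the summand $\xi$ we put $d:=\sum_{\xi_i=0}\epsilon(\xi,i)s_i$, where
\begin{equation}\label{eq:eps}
\epsilon(\xi,i):=(-1)^{\sum_{j>i}\xi_j}\prod_{j<i,\ \xi_j=0}\lambda(|s_i|,|s_j|).
\end{equation}
On each square face these units satisfy
\begin{equation}\label{eq:face}
\lambda(|s_i|,|s_j|)\,\epsilon(\xi+j,i)\,\epsilon(\xi,j)=-\epsilon(\xi+i,j)\,\epsilon(\xi,i).
\end{equation}
Thus $d^2=0$ by \eqref{eq:scomm}.

\begin{lem}\label{lem:choices}
Any two families of units satisfying \eqref{eq:face} give isomorphic complexes, through an isomorphism that multiplies each summand by a unit. In particular, up to isomorphism $\cK(T)$ is independent of the numbering and the arrows, and is invariant under planar isotopy.
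\end{lem}

\begin{proof}
The ratio of two such families is a $1$-cocycle on the cube with values in $R^\times$, hence a coboundary. Condition \eqref{eq:face} does not involve the numbering. Reversing $\gamma_i$ multiplies all edges in direction $i$ by the same unit, which preserves \eqref{eq:face}.
\end{proof}

\subsection{Composition of tangles}

\begin{prop}\label{prop:glue}
There is an isomorphism of complexes $\cK(T')\otimes_{K^n}\cK(T)\cong\cK(T'T)$.
\end{prop}

\begin{proof}
On the summand $(\xi',\xi)$ put $G(y\otimes x):=\lambda(\|y\|,p_\xi)\,yx$. This is an isomorphism of bimodules by \eqref{eq:shift} and Proposition~\ref{prop:flat}. For a crossing $i$ of $T'$, equations \eqref{eq:local} and \eqref{eq:eps} give
\[
G(s_iy\otimes x)=\lambda(|s_i|,p_\xi)\,s_iG(y\otimes x),\qquad
\epsilon(\xi'\xi,i)=\lambda(|s_i|,p_\xi)\,\epsilon(\xi',i).
\]
For a crossing $i$ of $T$, they give
\[
G(y\otimes s_ix)=s_iG(y\otimes x),\qquad \epsilon(\xi'\xi,i)=(-1)^{|\xi'|}\epsilon(\xi,i).
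\]
So $G$ is a chain map for the usual differential on a tensor product.
\end{proof}

\subsection{Reidemeister moves}

Suppose $T$ is oriented, with $k_+$ positive and $k_-$ negative crossings. Let $\tkh(T)$ be $\cK(T)$ with homological degree lowered by $k_-$ and quantum degree raised by $k_+-2k_-$. We write $C\approx C'$ if, for some $p\in\bZ^2$, there is a homotopy equivalence $C\sh p\simeq C'$ of complexes of bimodules that preserves all gradings.

In the next three proofs we omit the shifts $\sh p$. If a resolution $t$ has an innermost loop $O$, then $\cK(t)=N_+\oplus N_-$ as bimodules, by \eqref{eq:local}. Here $N_\pm$ is a copy of $\cK(t\setminus O)$ with quantum degree changed by $\pm1$.

\begin{lem}\label{lem:RI}
If $T$ is obtained from $I_n$ by adding a curl, then $\tkh(T)\approx K^n$.
\end{lem}

\begin{proof}
For a positive curl, $\cK(T)$ is a merge $N_+\oplus N_-\to K^n$. By (L2), it is the direct sum of a contractible complex and $\ker d\cong N_-$. The latter is $K^n$ in homological degree $0$, with quantum shift $-1$.

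For a negative curl, $\cK(T)$ is a split $K^n\to N_+\oplus N_-$. By (L3), it is the direct sum of a contractible complex and $N_+$. The latter is $K^n$ in homological degree $1$, with quantum shift $2$. In both cases the normalization removes these shifts.
\end{proof}

\begin{lem}\label{lem:RII}
If $T$ is obtained from $I_n$ by a second Reidemeister move on two adjacent strands, then $\tkh(T)\approx K^n$.
\end{lem}

\begin{proof}
The complex $\cK(T)$ has the form $P\to K^n\oplus N_+\oplus N_-\to Q$. The components $P\to N_-$ and $N_+\to Q$ are isomorphisms, by (L3) and (L2). Put
\begin{equation}\label{eq:g}
g:K^n\to K^n\oplus N_+,\qquad g(x):=x-(d|_{N_+})^{-1}(dx).
\end{equation}
Then $dg=0$, and the middle term is $g(K^n)\oplus dP\oplus N_+$. So $\cK(T)$ is the direct sum of $g(K^n)$ and the contractible complexes $P\to dP$ and $N_+\to Q$. The summand $g(K^n)$ has $|\xi|=1$ and $k_+=k_-=1$, so the degrees agree.
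\end{proof}

Fix three adjacent strands of $I_n$. For $i=1,2$ let $U_i$ be the flat tangle with a cap and a cup on strands $i$ and $i+1$. Let $\sigma_i$ be the crossing with $0$-resolution $I_n$ and $1$-resolution $U_i$.

\begin{lem}\label{lem:RIII}
For $T=\sigma_1\sigma_2\sigma_1^{-1}$ and $T'=\sigma_2^{-1}\sigma_1\sigma_2$, with any matching orientations, we have $\tkh(T)\approx\tkh(T')$.
\end{lem}

\begin{proof}
The normalizations agree, so we compare $\cK(T)$ and $\cK(T')$. Split each cube along the middle crossing. By Lemma~\ref{lem:choices}, each half is the complex of the partially resolved diagram, after rescaling its summands. The $1$-resolutions $\sigma_1U_2\sigma_1^{-1}$ and $\sigma_2^{-1}U_1\sigma_2$ are planar isotopic. We identify both of their complexes with
\[
D:=\Bigl(\cK(U_2U_1)\longrightarrow\cK(U_1)\oplus\cK(U_2)\xrightarrow{\ (d_1,\,d_2)\ }\cK(U_1U_2)\Bigr).
\]
The $0$-resolutions are as in Lemma~\ref{lem:RII}. Precomposing with a homotopy equivalence does not change the homotopy type of a cone. Hence, up to a common shift, $\cK(T)$ and $\cK(T')$ are homotopy equivalent to cones of chain maps $f,f':K^n\to D$ with values in the middle term. Each is the map \eqref{eq:g} followed by the saddle at the middle crossing.

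Let $z_i:K^n\to\cK(U_i)$ be the map of a single surgery between strands $i$ and $i+1$. We claim that $f=(c_1z_1,c_2z_2)$ for some $c_1,c_2\in R^\times$. The first term of \eqref{eq:g} contributes a unit multiple of $z_2$. By (L2), the second term is a unit multiple of $j_+z_1$, with values in $\cK(U_1U_1)$. The middle saddle merges the loop of $U_1U_1$ into the third strand, so by (L2) again this term contributes a unit multiple of $z_1$. The choice of isotopies to $U_i$ does not matter, since $U_i$ has no loops. In the same way, $f'=(c_1'z_1,c_2'z_2)$ with $c_1',c_2'\in R^\times$.

Both are chain maps, so
\[
c_1d_1z_1+c_2d_2z_2=0=c_1'd_1z_1+c_2'd_2z_2.
\]
Thus $c_1/c_2-c_1'/c_2'$ annihilates $d_1z_1$. Choose a matching $a$ that joins strands $2$ and $3$. On $\bar aa$ the map $z_1$ is a merge, so $z_1(1_a)$ is a basis vector with all labels $v_+$. Any surgery sends this to a vector with a unit coefficient. Therefore $d_1z_1$ has zero annihilator in $R$. It follows that $f'$ is a unit multiple of $f$, and the cones are isomorphic.
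\end{proof}

\subsection{Tangle invariant}

We recall the definition of covering homology from~\cite{Put}. A \emph{sign assignment} for a link diagram $T$ is a family of units $\hat\epsilon(\xi,i)$ satisfying \eqref{eq:face} with $\lambda(|s_i|,|s_j|)$ replaced by $\imath(\gamma_i,\gamma_j)$, computed on $T_\xi$. The \emph{covering complex} is $\bigoplus_\xi\cF(T_\xi)$ with edge maps $\hat\epsilon(\xi,i)\cF_{\gamma_i}$, normalized as above. All sign assignments give isomorphic complexes, by the argument of Lemma~\ref{lem:choices}.

\begin{thm}\label{thm:tw}
The complexes $\tkh(T)$ of oriented tangle diagrams have the following properties.
\begin{enumerate}
\item If $T'$ and $T$ are composable, then $\tkh(T')\otimes_{K^n}\tkh(T)\cong\tkh(T'T)$.
\item If $T$ and $T'$ represent isotopic tangles, then $\tkh(T)\approx\tkh(T')$.
\item If $T$ is a link diagram, then $\tkh(T)$ is isomorphic to its covering complex.
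\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Proposition~\ref{prop:glue}, since $k_+$ and $k_-$ are additive.

For (2), every third Reidemeister move follows from the one in Lemma~\ref{lem:RIII} and second moves. After a planar isotopy, each move takes place in a horizontal band whose other strands are vertical. The relation $\approx$ is preserved by tensor products, by \eqref{eq:shift}. So (2) follows from (1) and Lemmas~\ref{lem:choices}, \ref{lem:RI}, \ref{lem:RII} and~\ref{lem:RIII}.

For (3), choose a generator $e_\xi$ of each $L(T_\xi)$. Define units $u(\xi,i)$ by
\[
\lambda(|\cF_{\gamma_i}|,|e_\xi|)\,\ell_{\gamma_i}(e_\xi)=u(\xi,i)\,e_{\xi+i}.
\]
Then $s_i(e_\xi\otimes x)=u(\xi,i)\,e_{\xi+i}\otimes\cF_{\gamma_i}(x)$. Evaluating \eqref{eq:key} on $e_\xi$ gives
\[
\imath(\gamma_i,\gamma_j)\,u(\xi+j,i)\,u(\xi,j)=\lambda(|s_i|,|s_j|)\,u(\xi+i,j)\,u(\xi,i).
\]
Together with \eqref{eq:face}, this says that $\epsilon u$ is a sign assignment.
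\end{proof}

\section{Quasi-associative bimodules}\label{sec:quasi}

It remains to translate Theorem~\ref{thm:tw} into the setting of~\cite{NP}.

\subsection{The complex of Naisse and Putyra}

Their modules are graded by a category $\cG$. A morphism $a\to b$ of $\cG$ is a pair consisting of a flat tangle without loops and an element of $\bZ^2$. Each bimodule in their complex is concentrated over a single flat tangle. For such bimodules, the definitions of~\cite[\S\S4--6]{NP} read as follows.

\smallskip\noindent\emph{Modules.}
A module of \emph{shape} $t$ is a sum $M=\bigoplus{}_bM_a$ of $\bZ^2$-graded modules, where $a$ and $b$ run over the matchings that close up $t$. The category $\cG$ forgets the loops of $t$. We keep them, as they affect none of the degrees or scalars in these definitions.

\smallskip\noindent\emph{Products.}
A \emph{$\cG$-pairing} from shapes $t'$ and $t$ to shape $t't$ is a family of maps $\nu:{}_cM'_b\otimes{}_bM_a\to{}_cM''_a$ of degree $|\cF_{W_b}|$, computed on $\bar ct'b\sqcup\bar bta$. Associativity is replaced by
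\begin{equation}\label{eq:quasi}
\nu(\nu\otimes1)=\imath(W_b,W_c)\,\nu(1\otimes\nu).
\end{equation}
On elements, $\imath(W_b,W_c)$ and the Koszul factor are the two factors $\alpha_1,\alpha_2$ of the associator in~\cite[\S5]{NP}. This rule defines algebras and bimodules. It also defines balanced pairings, and hence tensor products with their outer actions. Units act by invertible scalars on homogeneous elements. With $\nu=\cF_{W_b}$, we get the algebras $H^n:=\cF(I_n)$ and the bimodules $\cF(t):=\bigoplus\cF(\bar bta)$ of shape $t$.

\smallskip\noindent\emph{Shifts.}
Let $M$ have shape $t$, and let $W$ be a movie from $t$ to $t_1$. Then $\varphi_WM$ has shape $t_1$. It is a copy of $M$, graded so that the identity map $\theta_W:M\to\varphi_WM$ has degree $|\cF_W|$, computed on $\bar bta$. Similarly, for $p\in\bZ^2$, the copy $M\{p\}$ has shape $t$, and $\theta_p:M\to M\{p\}$ has degree $p$. The actions on these copies, which are given in~\cite[\S5.1]{NP} by the scalars $\beta$, are
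\begin{equation}\label{eq:beta}
\nu\,\theta_W=\imath(W_b,W)\,\theta_W\,\nu,\qquad \nu\,\theta_p=\lambda(|\nu|,p)\,\theta_p\,\nu.
\end{equation}
On the left-hand sides, $\theta$ stands for $1\otimes\theta$ or $\theta\otimes1$. A general shift is $\varphi_{W^p}M:=(\varphi_WM)\{p\}$.

\smallskip\noindent\emph{Complexes.}
Let $W_\xi$ be the movie performing the surgeries $\gamma_j$ with $\xi_j=0$, in increasing order of $j$. Let $W_\xi^{<i}$ be its part with $j<i$. The complex $\cF(T):=\bigoplus_\xi\varphi_{W_\xi}\cF(T_\xi)$ has shape $T_{(1,\dots,1)}$, and its edge maps are given by
\begin{equation}\label{eq:NPd}
d_{\xi,i}\,\theta_{W_\xi}=(-1)^{\sum_{j>i}\xi_j}\,\imath(\gamma_i,W_\xi^{<i})\,\theta_{W_{\xi+i}}\,\cF_{\gamma_i}.
\end{equation}
Finally, cut an oriented diagram $T$ into cups, caps and crossings $T_i$. Then $\kh(T)$ is the tensor product, over the algebras $H^n$, of suitable shifts of the complexes $\cF(T_i)$. Its homological and quantum gradings are normalized as for $\tkh(T)$. We keep track of these two gradings separately, so our shifts leave them unchanged.

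\subsection{Removing the line}

For $M$ of shape $t$ we put
\[
\Phi(M):=\bigoplus_{a,b}L(\bar bta)\otimes{}_bM_a.
\]
We send a map $f$ of degree zero to $1\otimes f$, and a $\cG$-pairing $\nu$ to the pairing $\mu:=\ell_{W_b}\otimes\nu$. The lines are free of rank one and $\ell_{W_b}$ is invertible. So both assignments are bijective, and every graded module with such a decomposition is isomorphic to some $\Phi(M)$. By definition, $\Phi(H^n)=K^n$ and $\Phi(\cF(t))=\cK(t)$, with their products.

\begin{prop}\label{prop:dictionary}
For each shape, $\Phi$ is a fully faithful functor from quasi-associative $H^m$-$H^n$-bimodules to graded $K^m$-$K^n$-bimodules. There are isomorphisms
\begin{gather*}
\Phi(M'\otimes_{H^n}M)\cong\Phi(M')\otimes_{K^n}\Phi(M),\qquad
\Phi(\varphi_{W^p}M)\cong\Phi(M)\sh{|s_W|+p},\\
\Phi(\cF(T))\cong\cK(T),
\end{gather*}
of which the first two are natural. All of them preserve the quantum grading.
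\end{prop}

\begin{proof}
By \eqref{eq:compose} and \eqref{eq:key} we have
\begin{align*}
\mu(\mu\otimes1)&=\ell_{W_bW_c}\otimes\nu(\nu\otimes1),\\
\lambda(\omega_b,\omega_c)\,\mu(1\otimes\mu)&=\ell_{W_bW_c}\otimes\imath(W_b,W_c)\,\nu(1\otimes\nu).
\end{align*}
So, by Lemma~\ref{lem:signs}(1), $\cG$-pairings satisfy \eqref{eq:quasi} exactly when the corresponding products are associative. Thus bimodule structures correspond under $\Phi$, with unitality as in Proposition~\ref{prop:algebra}. Maps of bimodules and balanced pairings correspond as well. This gives full faithfulness and, by the universal property of the tensor product, the first isomorphism.

For the second, consider the bijections $J_W:=\ell_W\otimes\theta_W$ and $J_p:=1\otimes\theta_p$, of degrees $|s_W|$ and $p$. From \eqref{eq:beta} and \eqref{eq:key} we get
\begin{align*}
\mu J_W&=\imath(W_b,W)\,\ell_{W_bW}\otimes\theta_W\nu=\lambda(\omega_b,|s_W|)\,J_W\mu,\\
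\mu J_p&=\lambda(|\nu|,p)\,\ell_{W_b}\otimes\theta_p\nu=\lambda(\omega_b,p)\,J_p\mu.
\end{align*}
By Lemma~\ref{lem:signs}(2) and (3), both are isomorphisms of bimodules once their sources are shifted.

For the third, we use $J_{W_\xi}$ on the summand $\xi$. The movie $W_{\xi+i}\gamma_i$ arises from $W_\xi$ by moving $\gamma_i$ past $W_\xi^{<i}$. Hence \eqref{eq:NPd}, \eqref{eq:key} and \eqref{eq:eps} give
\[
(1\otimes d_{\xi,i})J_{W_\xi}
=\epsilon(\xi,i)\,\ell_{W_{\xi+i}\gamma_i}\otimes\theta_{W_{\xi+i}}\cF_{\gamma_i}
=\epsilon(\xi,i)\,J_{W_{\xi+i}}s_i.
\]
All these isomorphisms only change the lines and multiply homogeneous elements by units, so they preserve the quantum grading.
\end{proof}

\begin{rem}
The proof assumes no coherence property of the definitions in~\cite{NP}. By transport of structure, it shows that their tensor products and shifts are again bimodules, and that $\cF(T)$ is a complex of bimodules.
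\end{rem}

We can now prove the main theorem of Naisse and Putyra \cite[Theorems~6.18, 6.20, 6.21 and Propositions~6.10, 6.22]{NP}.

\begin{thm}\label{thm:main}
The complexes $\kh(T)$ of quasi-associative bimodules over the covering arc algebras have the following properties.
\begin{enumerate}
\item \emph{Gluing.} If $T'$ and $T$ are composable oriented tangle diagrams, then
\[
\cF(T')\otimes_{H^n}\cF(T)\cong\cF(T'T),\qquad \kh(T')\otimes_{H^n}\kh(T)\cong\kh(T'T).
\]
\item \emph{Invariance.} If $T$ and $T'$ represent isotopic oriented tangles, then for some shift there is a homotopy equivalence $\varphi_{W^p}\kh(T)\simeq\kh(T')$ of complexes of $\cG$-graded bimodules. Its underlying maps and homotopies preserve the quantum gradings of $\kh(T)$ and $\kh(T')$.
\item \emph{Links.} If $T$ is a link diagram, then the homology of $\kh(T)$ is its covering Khovanov homology.
\end{enumerate}
\end{thm}

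\begin{proof}
By Proposition~\ref{prop:dictionary}, equation \eqref{eq:shift} and Theorem~\ref{thm:tw}(1), we have
\[
\Phi(\kh(T))\cong\tkh(T)\sh{p_T},
\]
where $p_T$ is a sum of contributions from the cups, caps and crossings of $T$.

In each formula of (1), the two sides have the same shape. Their images under $\Phi$ are isomorphic by Proposition~\ref{prop:glue}, and $\Phi$ is fully faithful.

For (2), we may assume that the tangles are not empty. Any two non-empty flat tangles with the same endpoints are related by a movie. Indeed, surgeries can absorb and create loops, and a surgery next to the boundary can join two neighbouring endpoints. Let $W$ be a movie from the shape of $\kh(T)$ to that of $\kh(T')$. By Theorem~\ref{thm:tw}(2), we can choose $p$ so that
\[
\Phi(\varphi_{W^p}\kh(T))\cong\tkh(T)\sh{p_T+|s_W|+p}\simeq\tkh(T')\sh{p_{T'}}\cong\Phi(\kh(T')).
\]
The two complexes now have the same shape, so the maps and homotopies lift through $\Phi$.

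For a link, $\Phi$ tensors the whole complex with a single line. Thus (3) follows from Theorem~\ref{thm:tw}(3).
\end{proof}

In the quantum graded homotopy category of~\cite{NP}, a complex is identified with those of its shifts that keep the quantum grading. There, part (2) reads $\kh_q(T)\cong\kh_q(T')$. Isomorphisms and homotopy equivalences survive any change of scalars. At $X=Y=Z=1$ all the twisting factors disappear, and we recover the invariant of~\cite{Kh02}. At $X=Z=1$ and $Y=-1$ the covering complex computes odd Khovanov homology~\cite[Proposition~10.8]{Put}, and we obtain its extension to tangles.

\end{document}
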